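\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amscd,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Torsion of every order in Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukherjee, Przytycki, Silvero, Wang, and Yang used computer calculations to obtain infinite families of links with $\Z_N$-torsion in Khovanov homology for $3\le N\le 8$ and for $N=2^s$, $s\le 23$. We give a short proof, with no computer calculation, which works for every $N\ge 2$. It produces infinitely many knots, and infinitely many links with any prescribed number of components, whose Khovanov homology has $\Z_N$ as a direct summand. The same argument gives two-component links with $\Z_N$-torsion in reduced Khovanov homology.
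\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Most of what is known about torsion of order greater than two in Khovanov homology \cite{Kho1} starts from a computer calculation. Bar-Natan's algorithm \cite{BN2} revealed $\Z_3$ and $\Z_5$ in the homology of the torus knot $T(5,6)$, and $\Z_7$ in that of $T(7,8)$. Mukherjee, Przytycki, Silvero, Wang, and Yang \cite{MPSWY} proved that there are infinite families of knots and two-component links with $\Z_N$-torsion for $3\le N\le 8$ and for $N=2^s$, $s\le 23$. They find the torsion by computer in an initial link and carry it along a twist family by the long exact sequence. Mukherjee \cite{Muk} found further orders, and Mukherjee and Sch\"utz \cite{MS} obtained $\Z_{p^s}$ for $p\in\{3,5,7\}$ and all $s$ from connected sums of three computed examples. Every order occurs in odd Khovanov homology \cite{ES}. For the even theory the corresponding question is recorded as open in \cite{Man}.

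In this paper we prove that, for all $N\ge2$ and $\ell\ge1$, there are infinitely many links of $\ell$ components whose Khovanov homology has $\Z_N$ as a direct summand (Corollary \ref{cor:main}). This contains the existence theorem of \cite{MPSWY}, for knots as well as for links. One argument replaces all of the initial calculations, and it uses only Bar-Natan's calculus of tangles.\footnote{Our links are different from those of \cite{MPSWY}. We do not reprove the additional facts established there about particular examples: that $\Z_3$ and the groups $\Z_{2^s}$ occur for closed $4$-braids, the bounds on crossing numbers, and the examples of \emph{knots} with torsion in reduced and odd homology.}

The idea is as follows. Let $n$ be even, and let $x_i$ be the operator that puts a dot on the $i$th of $n$ strands. After full twists are inserted, the homology contains a class killed by $x_1-x_2+\dots-x_n$. Joining neighboring strands by twisted bands imposes the relations $x_{i+1}=-x_i$, and the first relation becomes $nx_1=0$. A comparison with just two crossingless matchings shows that the resulting group $\Z_n$ is a direct summand.

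Several ingredients come from earlier work. The behavior of full twists on tangles without through strands was found by Rozansky \cite{Roz} and developed by Willis \cite{Wil}. Lemmas \ref{lem:degree} and \ref{lem:sign} are elementary versions of their results, and our complex $Q$ is modeled on the first terms of (the dual of) Rozansky's projector. The map in Proposition \ref{prop:alpha} is an eigenmap in the sense of Elias and Hogancamp \cite{EH}. The alternating sum above is the linear relation in the center of the arc ring \cite{Kho2}. That twist regions identify dot operators underlies the connection with Hochschild homology in \cite{Prz,Roz}. The closest precedent for our method is \cite{MS}, where torsion is derived from a linear relation between two dot operators, verified there for three primes.

Section \ref{sec:prelim} fixes conventions and lists the standard facts that we use. The links are defined and the main theorem is proved in Section \ref{sec:main}. Section \ref{sec:reduced} treats reduced homology.

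\section{Preliminaries}\label{sec:prelim}

We work over $\Z$ with bounded complexes of flat tangles and dotted cobordisms \cite[Section 11.2]{BN1}, \cite{BN2}. A sphere equals $0$, a sphere with one dot equals $1$, two dots on one component give $0$, and the neck cutting relation holds. Saddles have quantum degree $-1$ and dots have quantum degree $-2$. The symbols $h$ and $q$ raise the homological and the quantum degree by one. The product $XY$ is obtained by stacking $X$ above $Y$, and $\one$ is the identity tangle. We write $\Hom(X,Y)$ for the group of homotopy classes of chain maps, graded by quantum degree.

Let $[D]$ be the normalized complex of an oriented tangle diagram $D$. Braids are oriented upward unless we say otherwise. Thus $[\sigma_i^{-1}]=q^{-1}(q^{-1}e_i\to\one)$, where $e_i$ is the cup-cap tangle and $\one$ is in homological degree $0$. The following facts are standard \cite{BN1,BN2}.

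\begin{enumerate}
\item[(P1)] The homotopy type of $[D]$ is an isotopy invariant, and $[DD']=[D][D']$. A closed circle in a flat tangle can be removed at the cost of a factor $q\oplus q^{-1}$. The pieces of an iterated mapping cone can be replaced by homotopy equivalent complexes.

\item[(P2)] If a change of orientation turns $c$ negative crossings into positive ones and changes no other sign, it multiplies $[D]$ by $h^cq^{3c}$.

\item[(P3)] For an endpoint $p$, let $x_p$ be the operator that adds a dot next to $p$. It commutes with all morphisms. If $E,E'$ are flat tangles without circles, then $\Hom(E,E')$ has a basis consisting of an undotted union of disks $\delta$ and of products $x_{p_1}\cdots x_{p_r}\delta$ with $r\geq1$. In particular, $\delta$ spans the part of highest quantum degree, and the degree zero part of $\Hom(E,E)$ is $\Z$.

\item[(P4)] Moving a dot along a strand through a crossing changes its action on $[D]$, up to homotopy, only by a sign. (The homotopy is the reverse saddle at that crossing.)
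\end{enumerate}

Turn the two-strand braid $\sigma_1^3$ through a right angle, so that its crossings lie in a horizontal row. Let $V_i$ be the $(n,n)$-tangle obtained by inserting this row between strands $i$ and $i+1$ of $\one$. It interchanges these two strands. When both are oriented from bottom to top, its three crossings are negative. The usual simplification of a twist region (\cite[Section 6.2]{Kho1}, or \cite[Section 3]{MS} in the present language) gives $[V_i]\simeq q^{-1}W_i$, where
\begin{equation}\label{eq:twist}
W_i=\Bigl(q^{-5}e_i\xrightarrow{\ \text{saddle}\ }q^{-4}\one
\xrightarrow{\ x_i-x_{i+1}\ }q^{-2}\one
\xrightarrow{\ x_i+x_{i+1}\ }\one\Bigr)
\end{equation}
lies in homological degrees $-3,\dots,0$.

For a complex $Y$ of $(n,n)$-tangles, let $\cl(Y)$ be the result of taking the braid closure and applying Khovanov's functor. The homology of $\cl([D])$ is the Khovanov homology $H^{i,j}$ of the closure of $D$. Dots on the $n$ closing arcs make $\cl(Y)$ a complex of modules over
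\[
S=\cl(\one)=\Z[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2),
\]
and $\cl$ takes all morphisms to $S$-linear maps. An element of quantum degree $n-2w$ is said to have \emph{weight} $w$. Thus $1\in S$ has weight $0$ and each $x_i$ has weight $1$.

\begin{definition}
The \emph{through-degree} of a flat tangle is the number of its arcs that join the bottom to the top. A flat $(n,n)$-tangle is \emph{split} if it has through-degree zero and no circles. A \emph{split object} is a direct sum of quantum shifts of split tangles.
\end{definition}

A split tangle has the form $a\bar b$, where $a$ and $b$ are crossingless matchings drawn as cups and $\bar b$ is the reflection of $b$. Every arc of $a$ joins an odd point to an even point. Consequently,
\begin{equation}\label{eq:eps}
\varepsilon=\sum_{i=1}^n(-1)^ix_i\quad\text{acts as zero on $\cl(E)$ for every split object $E$.}
\end{equation}

\section{Torsion in the Khovanov homology of $L_t(n_1,\dots,n_\ell)$}\label{sec:main}

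Let $n_1,\dots,n_\ell$ be positive integers with even sum $n=2k$, and let $t\ge1$. Divide $n$ strands into consecutive blocks of sizes $n_1,\dots,n_\ell$. Let $I$ be the set of those $i$ for which strands $i$ and $i+1$ are in the same block, so that $|I|=n-\ell$. Write $T_n=(\sigma_1\cdots\sigma_{n-1})^{-n}$ for the negative full twist. We define $L_t(n_1,\dots,n_\ell)$ to be the closure of
\[
T_n^{\,2t}\,\prod_{i\in I}V_i,
\]
with the factors $V_i$ in increasing order and all strands oriented from bottom to top. The strands of each block are permuted cyclically, so this link has $\ell$ components.

\begin{theorem}\label{thm:main}
Let $g=\gcd(n_1,\dots,n_\ell)$. The group
\[
H^{-tn^2,\ \ell-2-3tn^2}\bigl(L_t(n_1,\dots,n_\ell)\bigr)
\]
has a direct summand isomorphic to $\Z^{\ell-1}\oplus\Z_g$. In particular, for every even $n$ the Khovanov homology of the knot $L_t(n)$ has a direct summand $\Z_n$.
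\end{theorem}

\subsection{The full twist}

The first lemma holds for $n$ of either parity.

\begin{lemma}\label{lem:degree}
The complex $[T_n]$ is homotopy equivalent to one in which every tangle of through-degree $j$ has homological degree at least $(j^2-n^2)/2$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. We have $T_n=J_n(T_{n-1}\sqcup|\,)$, where $|$ is a vertical strand and $J_n=\sigma_{n-1}^{-1}\cdots\sigma_1^{-1}\sigma_1^{-1}\cdots\sigma_{n-1}^{-1}$ winds the last strand around the others. By (P1), it suffices to prove the bound for $h^d[J_n](D\sqcup|\,)$, where $D$ is a flat tangle without circles, of through-degree $j$, and $d\ge(j^2-(n-1)^2)/2$.

Write $D=UU'$, where $U$ consists of $j$ through strands and $r=(n-1-j)/2$ cups. Sliding the cups through $J_n$ gives an isotopy from $J_n(U\sqcup|\,)$ to $(U\sqcup|\,)J_{j+1}$. Orienting the cups reverses $r$ strands of $J_n$ and makes $2r$ crossings positive. By (P2), up to a quantum shift,
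\[
h^d[J_n](D\sqcup|\,)\simeq h^{d-2r}(U\sqcup|\,)[J_{j+1}](U'\sqcup|\,),
\qquad d-2r\ge\frac{(j+1)^2-n^2}{2}.
\]
The identity smoothing of $J_{j+1}$ has degree $0$ and through-degree $j+1$, so it satisfies the bound. Every other smoothing has through-degree at most $j-1$, and has degree at least $-2j$ because $J_{j+1}$ has $2j$ crossings. Since $d-2r-2j\ge((j-1)^2-n^2)/2$, it satisfies the bound too.
\end{proof}

From now on $n=2k$. Put $\Theta=h^{2k^2}q^{6k^2}[T_n]$. By (P2), this is the complex of $T_n$ for any orientation with $k$ strands going up and $k$ going down. Multiplication by $\Theta$ is an equivalence of the homotopy category, since $T_n$ is a braid. For any crossingless matching $a$, the tangle $T_na$ is isotopic to $a$. Hence
\begin{equation}\label{eq:absorb}
\Theta E\simeq E\quad\text{for every split object $E$.}
\end{equation}

\begin{lemma}\label{lem:sign}
If $G=(G^0\xrightarrow{d}G^1)$ is a two-term complex of split objects, then $\Theta^2G\simeq G$.
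\end{lemma}

\begin{proof}
Choose an equivalence $\theta_E\colon\Theta E\to E$ for each split tangle $E$. The formula
\[
\varphi(f)=\theta_{E'}\circ(\Theta f)\circ\theta_E^{-1}
\]
defines an automorphism of the graded group $\Hom(E,E')$. By (P3), $\varphi(\delta)=\pm\delta$. Moreover, $\varphi(x_pf)=\pm x_p\varphi(f)$. This is immediate for a bottom endpoint $p$. For a top endpoint it follows from (P4), by moving the dot up through the pure braid $T_n$. Thus $\varphi$ is diagonal with entries $\pm1$ in the basis of (P3), and $\varphi^2$ is the identity.

Now $\Theta G$ is, up to shift, the cone of $\Theta d$, so it is equivalent to $(G^0\xrightarrow{\varphi(d)}G^1)$, with $\varphi$ applied to each matrix entry. Applying this twice proves the lemma.
\end{proof}

By Lemma \ref{lem:degree}, $\Theta$ is equivalent to a complex in nonnegative degrees whose terms in degrees $0$ and $1$ are split objects. Taking a power and removing circles preserves this property. We may therefore fix a complex
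\[
F=(F^0\to F^1\to F^2\to\cdots)\simeq\Theta^{2t}
\]
in which $F^0$ and $F^1$ are split objects.

\begin{proposition}\label{prop:alpha}
There is a chain map $\alpha\colon\one\to F$ of bidegree $(0,0)$ such that $\alpha E\colon E\to FE$ is a homotopy equivalence for every split object $E$.
\end{proposition}

\begin{proof}
Let $G=(F^0\to F^1)$ and let $\pi\colon F\to G$ be the projection. Lemma \ref{lem:sign} gives $FG\simeq G$, and hence $F^{-1}G\simeq G$. Define $\alpha$ as the composite
\[
\one\simeq F^{-1}F\xrightarrow{\ F^{-1}\pi\ }F^{-1}G\simeq G.
\]
A chain map $\one\to G$ is a morphism $\one\to F^0$ killed by the differential, so $\alpha$ is also a chain map $\one\to F$.

Let $E$ be a split tangle. Composition with $\pi E$ identifies $\Hom(E,FE)$ with $\Hom(E,GE)$, since each consists of the morphisms $E\to F^0E$ killed by the differential. By \eqref{eq:absorb}, we may replace the source $E$ by $FE$, so composition with $\pi E$ is also a bijection $\Hom(FE,FE)\to\Hom(FE,GE)$. Applying $F^{-1}$, we see that composition with $\alpha E$ is a bijection
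\[
\Hom(E,E)\longrightarrow\Hom(E,GE)=\Hom(E,FE)\cong\Hom(E,E).
\]
In quantum degree zero this is an automorphism of $\Z$, by (P3). So $\alpha E$, followed by an equivalence $FE\simeq E$, is plus or minus the identity.
\end{proof}

\subsection{Two crossingless matchings}

Consider the matchings
\[
a=(1,2)(3,4)\cdots(n-1,n),\qquad b=(2,3)(4,5)\cdots(n-2,n-1)(1,n).
\]
They differ by $k-1$ saddles, and the closure of $a\bar b$ is a single circle. Define a complex in degrees $0$ and $1$ by
\[
Q=\Bigl(q^k a\bar a\oplus q^k b\bar b\xrightarrow{\ (s,\,-s')\ }q^{2k-1}a\bar b\Bigr),
\]
where $s$ changes $\bar a$ to $\bar b$ and $s'$ changes $b$ to $a$, each by $k-1$ saddles. Let $\iota\colon\one\to Q^0$ have as its components the $k$ saddles from $\one$ to $a\bar a$ and the $k$ saddles from $\one$ to $b\bar b$. The two composite cobordisms from $\one$ to $a\bar b$ have one boundary circle, no closed component, and Euler characteristic $2k-(2k-1)=1$. Both are disks, so they are equal and $\iota\colon\one\to Q$ is a chain map. By \eqref{eq:eps}, its closure factors through $S/\varepsilon S$.

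\begin{lemma}\label{lem:Q}
The sequence $0\to S/\varepsilon S\to\cl(Q^0)\to\cl(Q^1)\to0$ is exact in weights at most $1$.
\end{lemma}

\begin{proof}
After closing, every saddle above merges two circles. Thus the closures of $a\bar a$, $b\bar b$, and $a\bar b$ are the quotients of $S$ that identify variables lying on the same circle, and the saddles induce the quotient maps. There is nothing in negative weight. In weight $0$ the sequence is $0\to\Z\to\Z^2\to\Z\to0$, with the diagonal followed by the difference. In weight $1$ it is
\[
0\longrightarrow\Z^n/\Z\varepsilon\longrightarrow\Z^k\oplus\Z^k\longrightarrow\Z\longrightarrow0.
\]
The first map sends $\sum c_ix_i$ to $(u,v)$, where $u_j=c_{2j-1}+c_{2j}$ and $v_j=c_{2j}+c_{2j+1}$, with indices modulo $n$. The second map is the surjection $(u,v)\mapsto\sum u_j-\sum v_j$.

If $u=v=0$, then the $c_i$ alternate in sign and $\sum c_ix_i\in\Z\varepsilon$. Given any $(u,v)$, put $c_1=0$ and solve the first $n-1$ equations successively for $c_2,\dots,c_n$. The remaining equation, $c_n+c_1=v_k$, holds exactly when $\sum u_j=\sum v_j$.
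\end{proof}

\subsection{Torsion of every order}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W=\prod_{i\in I}W_i$. By \eqref{eq:twist} and the definition of $F$, the Khovanov complex of our link is homotopy equivalent to
\[
h^{-tn^2}q^{-3tn^2-(n-\ell)}\cl(FW).
\]
The group in the theorem is therefore the weight $1$ part of $H^0(\cl(FW))$.

The terms of $W$ in which no factor is an $e_i$ form a subcomplex $W'$, and $W/W'$ lies in degrees at most $-3$. All terms of $W'$ are shifts of $\one$. Thus $P=\cl(W')$ is a bounded complex of free $S$-modules, in nonpositive degrees and with generators of nonnegative weight. By \eqref{eq:twist},
\[
H^0(P/\varepsilon P)=S/(\varepsilon,\ x_i+x_{i+1}:i\in I).
\]
The weight $1$ part $A$ of this module is generated by the elements $y_i=(-1)^ix_i$, subject to $y_i=y_{i+1}$ for $i\in I$ and $y_1+\dots+y_n=0$. Hence
\begin{equation}\label{eq:A}
A=\Z^\ell/\Z(n_1,\dots,n_\ell)\cong\Z^{\ell-1}\oplus\Z_g.
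\end{equation}

Multiplying the inclusion $W'\subset W$ by $\alpha$ and by $\iota$ gives chain maps from $P$ to $\cl(FW)$ and to $\cl(QW)$. Their images lie in $\cl(F^0W')$ and $\cl(Q^0W')$, so both vanish on $\varepsilon P$ by \eqref{eq:eps}. We obtain a commutative square
\begin{equation}\label{eq:square}
\begin{CD}
P/\varepsilon P @>{\alpha}>> \cl(FW)\\
@V{\iota}VV @VV{F\iota W}V\\
\cl(QW) @>{\alpha QW}>> \cl(FQW).
\end{CD}
\end{equation}
By Proposition \ref{prop:alpha}, $\alpha Q$ is a homotopy equivalence on each of the two terms of $Q$, and hence on $Q$. So the bottom map is a homotopy equivalence. The left map is the composite
\[
(S/\varepsilon S)\otimes_SP\longrightarrow\cl(Q)\otimes_SP=\cl(QW')\hookrightarrow\cl(QW).
\]
The cone of $S/\varepsilon S\to\cl(Q)$ is acyclic in weights at most $1$, by Lemma \ref{lem:Q}. It remains so after tensoring with $P$, because $P$ is bounded and free on generators of nonnegative weight. The cokernel of the inclusion lies in degrees at most $-2$, so the inclusion induces an isomorphism on $H^0$.

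It follows that the left and bottom maps of \eqref{eq:square} both induce isomorphisms on $H^0$ in weight $1$. Therefore the top map embeds $A$ as a direct summand of the weight $1$ part of $H^0(\cl(FW))$.
\end{proof}

\begin{corollary}\label{cor:main}
For all $N\ge2$ and $\ell\ge1$, there are infinitely many links of $\ell$ components whose Khovanov homology has a direct summand $\Z_N$.
\end{corollary}

\begin{proof}
Let $m=N$ if $N$ is even and $m=2N$ if $N$ is odd, so that $\Z_N$ is a direct summand of $\Z_m$. Apply Theorem \ref{thm:main} with $n_1=\dots=n_\ell=m$. The summand lies in homological degree $-t\ell^2m^2$, while any one link has homology in only finitely many degrees. So the links $L_t(m,\dots,m)$, $t\ge1$, include infinitely many isotopy classes.
\end{proof}

Taking $\ell=1,2$ and $N\in\{3,\dots,8\}$ or $N=2^s$ gives the existence theorem of \cite{MPSWY}, with no restriction on $s$.

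\section{Torsion in reduced Khovanov homology}\label{sec:reduced}

Place the base point on the first closing arc. The reduced complex is then obtained by replacing $\cl(Y)$ with $q^{-1}\cl(Y)/x_1\cl(Y)$.

\begin{theorem}
For all $N\ge2$ and $t\ge1$, the reduced Khovanov homology of the two-component link $L_t(N,N)$ has a direct summand $\Z_N$ in bidegree $(-4tN^2,\,-1-12tN^2)$.
\end{theorem}

\begin{proof}
Multiplication by $x_1$ embeds the weight $0$ sequence of Lemma \ref{lem:Q} into the weight $1$ sequence. Both are exact, so their quotient is exact, and the lemma remains true modulo $x_1$. Reduction modulo $x_1$ preserves homotopy equivalences of tangle complexes and the inclusion $\cl(QW')\subset\cl(QW)$, which splits in each degree. The proof of Theorem \ref{thm:main} therefore applies to the reduction of the square \eqref{eq:square}. It gives the summand $A/\Z y_1$, which is $\Z_N$ by \eqref{eq:A}. The quantum degree is one less than in Theorem \ref{thm:main}.
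\end{proof}

The number of strands in our examples grows with the order of the torsion, whereas the calculations in \cite{MPSWY} suggest that four strands suffice for all powers of two. This leaves the following question.

\begin{problem}
Which cyclic groups occur as direct summands of the Khovanov homology of closed $4$-braids?
\end{problem}

\end{document}
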